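\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Interpolation of data by smooth nonnegative functions\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fefferman, Israel and Luli \cite{FIL17} proved a finiteness principle for nonnegative interpolation, with a constant that depends in an unspecified way on the smoothness $m$ and the dimension $n$. We show that this constant can be taken polynomial in $n$, of degree $2m-1$, and that no degree below $(m-1)/2$ is possible.

We use the norms of \cite{FIL17,FIL16}. Let $m,n,d\geq 1$. The space $C^m(\R^n,\R^d)$ consists of the maps whose derivatives of order at most $m$ are continuous and bounded. The space $C^{m-1,1}(\R^n,\R^d)$ consists of the continuous maps whose distribution derivatives of order at most $m$ lie in $L^\infty$. Both carry the norm
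\[
\|F\|=\max_{|\alpha|\leq m}\ \operatorname*{ess\,sup}_{x\in\R^n}|\partial^\alpha F(x)|,
\]
where $|\cdot|$ is the Euclidean norm. We omit the target when $d=1$, and we write $\#(S)$ for the cardinality of $S$.

Our main result is the following.

\begin{theorem}\label{main}
There are an absolute constant $C$ and integers $k^\#=k(m,n)$ such that the following statements hold with
\[
C^\#=C^m\,n^{2m-1}.
\]
\begin{description}
\item[(A) $C^m$ FLAVOR] Let $E\subset\R^n$ be finite and let $f:E\to[0,\infty)$. Assume that on every $S\subset E$ with $\#(S)\leq k^\#$, $f$ agrees with a nonnegative $F^S\in C^m(\R^n)$ of norm at most $1$. Then $f$ agrees on $E$ with a nonnegative $F\in C^m(\R^n)$ of norm at most $C^\#$.
\item[(B) $C^{m-1,1}$ FLAVOR] The same is true for arbitrary $E\subset\R^n$, with $C^{m-1,1}(\R^n)$ in place of $C^m(\R^n)$.
\end{description}
\end{theorem}

The degree has to grow linearly with $m$, however large $k^\#$ is.

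\begin{theorem}\label{lower}
Let $n\geq m\geq2$ and $k\geq1$. There are a finite set $E\subset\R^n$ and a function $f:E\to[0,\infty)$ with the following properties. On every $S\subset E$ with $\#(S)\leq k$, $f$ agrees with a nonnegative $F^S\in C^m(\R^n)$ of norm at most $1$. Every $F\in C^{m-1,1}(\R^n)$ that agrees with $f$ on $E$ satisfies
\[
\|F\|\geq\frac14\Big(\frac{n}{2m}\Big)^{(m-1)/2}.
\]
\end{theorem}

Thus, for $m\geq 2$ and $n\geq4m^2$, the best constant lies between $\frac14n^{(m-1)/4}$ and $n^{C'm}$, with $C'$ absolute. We do not determine the exact exponent of $n$. Nor do we estimate the number $k^\#$ in Theorem \ref{main}, which comes from a compactness argument.

Theorem \ref{main} is a case of a result on general convex constraints. That result also covers upper and lower obstacles, positive semidefinite matrix fields, and the selection problem of \cite{FIL16}.

\begin{theorem}\label{convex}
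There are an absolute constant $C$ and integers $k^\#=k(m,n,d)$ such that the following statements hold with $C^\#=C^m\,d\,n^{2m-1}$. Let $K(x)\subset\R^d$ be convex for each $x\in\R^n$.
\begin{description}
\item[(A) $C^m$ FLAVOR] Let $E\subset\R^n$ be finite. Assume that for every $S\subset E$ with $\#(S)\leq k^\#$, some $F^S\in C^m(\R^n,\R^d)$ of norm at most $1$ satisfies $F^S(x)\in K(x)$ for all $x\in S\cup(\R^n\setminus E)$. Then some $F\in C^m(\R^n,\R^d)$ of norm at most $C^\#$ satisfies $F(x)\in K(x)$ for all $x\in\R^n$.
\item[(B) $C^{m-1,1}$ FLAVOR] Let the $K(x)$ be closed. Assume that for every $S\subset\R^n$ with $\#(S)\leq k^\#$, some $F^S\in C^{m-1,1}(\R^n,\R^d)$ of norm at most $1$ satisfies $F^S(x)\in K(x)$ for all $x\in S$. Then some $F\in C^{m-1,1}(\R^n,\R^d)$ of norm at most $C^\#$ satisfies $F(x)\in K(x)$ for all $x\in\R^n$.
\end{description}
\end{theorem}

The subject began with Whitney \cite{W34}. The finiteness principle without constraints was conjectured by Brudnyi and Shvartsman \cite{BS94}, and proved by Shvartsman for $m=2$ and by Fefferman \cite{F05} in general. Later work on the constrained problem has improved $k^\#$ and produced algorithms. Jiang, Luli and O'Neill \cite{JLO}, following Bierstone--Milman \cite{BM07} and Shvartsman \cite{S08}, lowered $k^\#$ to $2^D$, where $D$ is the dimension of the space of $(m-1)$-jets. For $m=2$, see also Jiang--Luli \cite{JL20} and Fefferman--Jiang--Luli \cite{FJL}.

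The closest published results on $C^\#$ that we know concern problems without constraints. Carruth, Frei-Pearson and Israel \cite{CFI} obtained a bound exponential in a power of $D$. Chang \cite{Ch17} obtained a bound polynomial in $n$ for the classical Whitney theorem, where whole jets are prescribed. Fefferman and Klartag \cite{FK09} gave an example in $C^2(\R^2)$ in which $C^\#$ cannot be brought close to $1$ by enlarging $k^\#$; Theorem \ref{lower} is in the same spirit.

Our proof does not use any earlier finiteness principle, but it borrows several ideas. The induction on the directions in which a jet is free to move, the use of Helly's theorem, and Whitney convexity come from \cite{F05,F05b}. Their adaptation to nonsymmetric convex sets comes from \cite{FIL16}. The use of subspaces invariant under translations and dilations, obtained by compactness as complements of ideals, comes from Carruth, Frei-Pearson, Israel and Klartag \cite{CFIK}.

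In those proofs, each stage of the induction multiplies the constant. Here each stage only adds $C^mn^m$ to it, and the number of stages is at most $1+d(3n)^{m-1}$. To achieve this, we keep the distance from a local solution to its prescribed jet bounded independently of the stage; see Step 4 of Section \ref{sec-main}.

Sections \ref{sec-prelim} and \ref{sec-jets} collect the tools. Section \ref{sec-main} carries out the induction, Section \ref{sec-proof} deduces Theorems \ref{main} and \ref{convex}, and Section \ref{sec-lower} proves Theorem \ref{lower}.

\section{Notation and Preliminaries}\label{sec-prelim}

\subsection{Norms on Jets}

Let $X$ be either $C^m(\R^n,\R^d)$ or $C^{m-1,1}(\R^n,\R^d)$. For $F\in X$, put
\[
[F]=\max_{|\alpha|=m}\operatorname*{ess\,sup}|\partial^\alpha F|.
\]
Let $\cP$ be the space of $\R^d$-valued polynomials of degree at most $m-1$ on $\R^n$, and let $D=\dim\cP$. The Taylor polynomial of $F$ at $x$ is denoted by $J_xF\in\cP$. A constant is \underline{controlled} if it depends only on $m$ and is at most $C^m$ for an absolute $C$.

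We use the metric
\[
\rho(x,y)=\frac{\sqrt n}{m}\max_i|x_i-y_i|,
\]
whose closed balls are the cubes $Q(x,\delta)=\{y:\rho(x,y)\leq\delta\}$. Define Hilbert norms on $\cP$ by
\[
|P|_{x,\delta}^2=n^{-m}\sum_{j=0}^{m-1}\delta^{2(j-m)}\sum_{i_1,\dots,i_j=1}^n|\partial_{i_1}\cdots\partial_{i_j}P(x)|^2,
\]
and write $\|\cdot\|_{x,\delta}$ for the associated operator norms. For a $C^{m-1}$ map $G$, we also put
\[
N_{x,\delta}(G)=n^{-m}\max_{|\beta|<m}\,(\sqrt n/\delta)^{m-|\beta|}\,|\partial^\beta G(x)|.
\]
The definitions give $N_{x,\delta}(G)\leq|J_xG|_{x,\delta}$ and
\begin{equation}\label{scale}
(\delta/t)\,|P|_{x,\delta}\leq|P|_{x,t}\leq(\delta/t)^m|P|_{x,\delta}\qquad(0<t\leq\delta).
\end{equation}
The inequalities \eqref{scale} hold for $N$ as well. If $\rho(x,y)\leq\delta$, then
\begin{equation}\label{move}
|P|_{y,\delta}\leq e^m|P|_{x,\delta}\qquad\text{and}\qquad|J_xF-J_yF|_{x,\delta}\leq e^m[F].
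\end{equation}
Indeed, $a=y-x$ satisfies $|a|\leq m\delta$, so $\|a\cdot\nabla\|_{x,\delta}\leq m$. This gives the first inequality, since $|P|_{y,\delta}=|e^{a\cdot\nabla}P|_{x,\delta}$. Also, $\sum|a_i|\leq m\sqrt n\,\delta$. By Taylor's theorem, each of the $n^j$ derivatives of order $j$ of $F-J_yF$ at $x$ is therefore at most $[F](m\sqrt n\,\delta)^{m-j}/(m-j)!$. This gives the second inequality.

We use Helly's theorem in this form: finitely many convex sets in $\R^\ell$ have a common point if every $\ell+1$ or fewer of them do.

\subsection{Weights}

Fix $x$. A polynomial that is homogeneous of degree $j$ about $x$ is given the \underline{weight} $m-j\geq1$. Letting weights add under wedge products, we obtain a grading of each exterior power $\bigwedge^q\cP$. The norms $|\cdot|_{x,\delta}$ induce Hilbert norms on $\bigwedge^q\cP$. Components of different weights are orthogonal, and
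\[
|\omega|_{x,\delta}=\delta^{-s}|\omega|_{x,1}\quad\text{if $\omega$ has weight $s$ at $x$.}
\]
We write $|\omega|^{\geq s}_{x,\delta}$ for the norm of the sum of the components of $\omega$ of weight at least $s$. The largest possible weight is
\begin{equation}\label{sstar}
s_*=d\sum_{|\alpha|<m}(m-|\alpha|)=d\binom{n+m}{m-1}\leq d\,(3n)^{m-1}.
\end{equation}

A subspace $H\subset\cP$ is \underline{invariant} if it is preserved by translations and dilations of the variable. Such an $H$ is spanned by polynomials homogeneous about any given $x$. Hence its orthogonal complement for $|\cdot|_{x,\delta}$ does not depend on $\delta$ and has a homogeneous basis. The sum of the weights of that basis does not depend on $x$. We denote it by $s(H)$, so that $0\leq s(H)\leq s_*$.

\subsection{Patching Local Solutions}

Convolve $m$ copies of the uniform density on $[-\frac1{2m},\frac1{2m}]$ with a smooth probability density supported in $[-\frac12,\frac12]$. The result is a smooth probability density $\varphi$, supported in $[-1,1]$, with $\|\varphi^{(j)}\|_{L^1}\leq(2m)^j$ for $j\leq m$. Rescaling its $n$-fold tensor power, we get a probability density $\Phi_\delta$, supported in $Q(0,\delta)$, such that
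\begin{equation}\label{Phi}
\|\partial^\gamma\Phi_\delta\|_{L^1}\leq(2\sqrt n/\delta)^{|\gamma|}\qquad(|\gamma|\leq m).
\end{equation}

Fix convex sets $K(x)\subset\R^d$ for $x\in\R^n$. We call $F\in X$ an \underline{$M$-solution} on $\Omega$ if $F(y)\in K(y)$ for all $y\in\Omega$, and $|\partial^\alpha F|\leq M$ almost everywhere on $\Omega$ for $|\alpha|=m$. Put $A_0=4\cdot101^m$.

\begin{lemma}\label{patch}
Let $\sigma:\R^n\to(0,\infty)$ be $1$-Lipschitz for $\rho$ and bounded away from $0$ and $\infty$. Let $\Omega$ be a closed cube. For each $z\in\Omega$, let $F_z$ be an $M$-solution on $Q(z,\sigma(z))$, and let $\tilde P_z\in\cP$. Assume that
\[
N_{y,\sigma(y)}(F_z-\tilde P_y)\leq L\quad\text{whenever $y,z\in\Omega$ and $\rho(y,z)\leq\sigma(y)/2$.}
\]
Then there is an $(M+A_0Ln^m)$-solution $F$ on $\Omega$ with $N_{y,\sigma(y)}(F-\tilde P_y)\leq A_0L$ for all $y\in\Omega$. The same holds for $\Omega=\R^n$ if all the $\tilde P_y$ are zero.
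\end{lemma}

\begin{proof}
For $t\in2^{\Z}$, let $\psi_t=1_{\{\sigma\geq t\}}*\Phi_{t/4}$. Then $\psi_t=1$ where $\sigma\geq5t/4$, and $\psi_t=0$ where $\sigma<3t/4$. So the functions $\psi_t-\psi_{2t}$ are nonnegative, sum to $1$, and are supported in $\{3t/4\leq\sigma\leq5t/2\}$. Each point lies in at most two of these sets.

For each $t$, tile $\R^n$ by cubes $U$ of $\rho$-radius $t/16$. The functions
\[
\theta=(\psi_t-\psi_{2t})\cdot(1_U*\Phi_{t/16})
\]
form a smooth, locally finite, nonnegative partition of unity. Since the tiles for a given $t$ are disjoint, \eqref{Phi} gives $\sum_U|\partial^\gamma(1_U*\Phi_{t/16})|\leq(32\sqrt n/t)^{|\gamma|}$. It also gives $|\partial^\gamma(\psi_t-\psi_{2t})|\leq2(8\sqrt n/t)^{|\gamma|}$. Hence
\begin{equation}\label{pou}
\sum_\theta|\partial^\gamma\theta(y)|\leq4\,\big(100\sqrt n/\sigma(y)\big)^{|\gamma|}\qquad(|\gamma|\leq m).
\end{equation}

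For each $\theta$ whose support meets $\Omega$, choose $z(\theta)\in\Omega\cap\operatorname{supp}\theta$, and set $F=\sum\theta F_{z(\theta)}$. If $y\in\Omega\cap\operatorname{supp}\theta$ and $z=z(\theta)$, then $\rho(y,z)\leq t/4\leq\sigma(y)/3$, and so $y\in Q(z,\sigma(z))$. Thus $F(y)\in K(y)$ by convexity.

Near $y\in\Omega$ we have $F-\tilde P_y=\sum\theta\,(F_{z(\theta)}-\tilde P_y)$. Apply $\partial^\alpha$ at $y$, with $|\alpha|\leq m$, and use the Leibniz rule. By \eqref{pou}, the terms in which fewer than $m$ derivatives fall on $F_{z(\theta)}-\tilde P_y$ contribute at most
\[
4\cdot101^m\,L\,n^m\,(\sigma(y)/\sqrt n)^{m-|\alpha|}.
\]
Other terms occur only for $|\alpha|=m$. Their sum is $\sum\theta\,\partial^\alpha F_{z(\theta)}$, which has norm at most $M$ almost everywhere on $\Omega$.

Finally, $F\in X$. For a cube, the sum defining $F$ is finite. For $\Omega=\R^n$, it is locally finite, and we have just bounded its derivatives.
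\end{proof}

\section{Convex Sets of Jets}\label{sec-jets}

In this section and the next, we fix the convex sets $K(x)$ and a finite set $E\subset\R^n$. No constant will depend on them. For $S\subset E$, we call $F\in X$ \underline{$S$-admissible} if $F(x)\in K(x)$ for all $x\in S\cup(\R^n\setminus E)$. For $x\in\R^n$ and $k\geq1$, define
\[
\Gamma_k(x)=\left\{P\in\cP:\begin{array}{l}\text{for every $S\subset E$ with $\#(S)\leq k$, there is an}\\ \text{$S$-admissible $F$ with $[F]\leq1+1/k$ and $J_xF=P$}\end{array}\right\}.
\]
These sets are convex, and they shrink as $k$ grows.

The substitution $F\mapsto\delta^{-m}F(x+\delta\,\cdot)$ preserves $X$ and $[F]$. After transforming $E$ and $K$ accordingly, we may use it to reduce statements about $(x,\delta)$ to the case $(0,1)$.

\begin{lemma}\label{transport}
Let $Y\subset Q(x,\delta)$ be finite, let $k'\geq k\,(D\,\#(Y)+1)$, and let $P_i^+,P_i^-\in\Gamma_{k'}(x)$ for $i=0,\dots,q$. Then there are $G\in X$ and $v_i^y\in\cP$ $(y\in Y)$ such that
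\begin{itemize}
\item $[G]\leq2$, and $J_xG$ is the average of the $2q+2$ polynomials $P_i^\pm$;
\item $|v_i^y-\frac12(P_i^+-P_i^-)|_{x,\delta}\leq2e^m$;
\item $J_yG+\frac1{q+1}\sum_it_iv_i^y\in\Gamma_k(y)$ for all $y\in Y$ and $t_0,\dots,t_q\in[-1,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P\in\Gamma_{k'}(x)$. For each $S\subset E$ with $\#(S)\leq k$, consider the convex set
\[
\{(J_yF)_{y\in Y}:\ F\text{ is $S$-admissible},\ [F]\leq1+1/k,\ J_xF=P\}\subset\cP^Y.
\]
Any $D\,\#(Y)+1$ of these sets meet, because the union of the corresponding sets $S$ has at most $k'$ points. By Helly's theorem, they all meet. So there is $F\in X$ with $[F]\leq2$, $J_xF=P$, and $J_yF\in\Gamma_k(y)$ for every $y\in Y$.

Let $F_i^\pm$ be such functions for $P=P_i^\pm$. Take $G$ to be their average, and take $v_i^y=\frac12J_y(F_i^+-F_i^-)$. The assertions follow from \eqref{move} and convexity.
\end{proof}

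The next lemma is a form of Whitney convexity. We write $z$ for the variable in $\R^n$.

\begin{lemma}\label{mult}
There is $\eta=\eta(k,m,n)>0$ with the following property. If $P\pm v\in\Gamma_{2k}(0)$ and $|v|_{0,1}\leq1$, then $P\pm\eta J_0(z^\gamma v)\in\Gamma_k(0)$ for all $|\gamma|<m$.
\end{lemma}

\begin{proof}
Given $S\subset E$ with $\#(S)\leq k$, choose $S$-admissible $F_\pm$ with $[F_\pm]\leq1+\frac1{2k}$ and $J_0F_\pm=P\pm v$. On the Euclidean unit ball, the derivatives of $F_+-F_-$ of order at most $m$ are bounded by a constant $C(m,n)$. Let $0\leq\chi\leq1$ be a fixed smooth function, supported in that ball and equal to $1$ near $0$. For $\eta\leq1$, the two functions
\[
F=\tfrac12(F_++F_-)\pm\tfrac12\eta\,\chi\,z^\gamma(F_+-F_-)
\]
are pointwise convex combinations of $F_+$ and $F_-$, so they are $S$-admissible. They have the required jets, and $[F]\leq1+1/k$ if $\eta$ is small.
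\end{proof}

We use two ways of saying that $P\in\Gamma_k(x)$ is free to move in many directions. The second involves a large constant $R=R(m,n,d)$, which is fixed in Section \ref{sec-main}.

A \underline{$(k,s,\kappa)$-frame} at $(x,\delta,P)$ is a list $v_1,\dots,v_q\in\cP$, with $1\leq q\leq D$, such that $P\pm v_i\in\Gamma_k(x)$ for all $i$ and
\begin{equation}\label{frame}
|v_i|_{x,\delta}\leq1\quad\text{for all }i,\qquad|v_1\wedge\dots\wedge v_q|^{\geq s}_{x,\delta}\geq\kappa.
\end{equation}

A \underline{$(k,s)$-splitting} at $(x,\delta,P)$ is a decomposition $\cP=W\oplus H$ such that
\begin{itemize}
\item $H$ is invariant and $s(H)\geq s$;
\item the projection $\Pi$ onto $W$ along $H$ satisfies $\|\Pi\|_{x,\delta}\leq2$;
\item $P+w\in\Gamma_k(x)$ for all $w\in W$ with $|w|_{x,\delta}\leq R$.
\end{itemize}

\begin{lemma}\label{split}
Given $k$ and $\kappa>0$, there is $c=c(k,\kappa,R,m,n,d)>0$ with the following property. If there is a $(2k,s,\kappa)$-frame at $(x,\delta,P)$, then there is a $(k,s)$-splitting at $(x,\delta',P)$ for some $\delta'\geq c\delta$.
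\end{lemma}

\begin{proof}
We may take $x=0$ and $\delta=1$, and we may fix $q$ and $s$. The lists $v$ satisfying \eqref{frame} form a compact set. It is enough to show that each such list $v^0$ has a neighborhood in which one value of $\delta'$ works for all frames $v$, whatever $E$, $K$ and $P$ are.

Let $I$ be the span of all the $J_0(z^\gamma v_i^0)$. By Gaussian elimination, $I$ has a basis $(p_l)$ whose homogeneous parts of lowest degree $\bar p_l$ are linearly independent. Their span $V$ contains the lowest degree part of every element of $I$. Hence $V$ is preserved by the maps $p\mapsto J_0(z_ip)$.

Let $H$ be the orthogonal complement of $V$ for $|\cdot|_{0,1}$. It is spanned by homogeneous polynomials. Between consecutive degrees, the adjoint of $\partial_i$ is a scalar multiple of multiplication by $z_i$. So $H$ is preserved by every $\partial_i$, and is therefore invariant. Moreover, $v_1^0\wedge\dots\wedge v_q^0$ is a linear combination of wedge products of distinct $p_l$. All its components thus have weight at most the total weight $s(H)$ of the $\bar p_l$. By \eqref{frame}, $s(H)\geq s$.

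As $\delta'\to0$, the spaces $\{p(\delta'\,\cdot):p\in I\}$ converge to $V$. Since $H$ is dilation invariant, it follows that $\cP=I\oplus H$, and that the projection onto $I$ along $H$ has $\|\cdot\|_{0,\delta'}$-norm less than $2$ for small $\delta'$.

Choose expressions $b_l(v)=J_0(z^{\gamma_l}v_{i_l})$ such that the $b_l(v^0)$ form a basis of $I$. Let $\eta$ be as in Lemma \ref{mult}. By \eqref{scale}, for small $\delta'$ we also have
\[
\Big|\sum t_lb_l(v^0)\Big|_{0,\delta'}>R\quad\text{whenever}\quad\sum|t_l|=\eta.
\]
Fix one $\delta'$ with both properties. For $v$ near $v^0$, both persist when $b_l(v^0)$ and $I$ are replaced by $b_l(v)$ and $W=\operatorname{span}_lb_l(v)$, with the same $H$.

Now let such a $v$ be a $(2k,s,\kappa)$-frame at $(0,1,P)$. Every $w\in W$ with $|w|_{0,\delta'}\leq R$ equals $\sum t_lb_l(v)$ with $\sum|t_l|\leq\eta$. By Lemma \ref{mult} and convexity, $P+w\in\Gamma_k(0)$.
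\end{proof}

\section{The Main Lemma}\label{sec-main}

Besides $A_0$, we fix the following controlled constants:
\begin{gather*}
A_1=3m^2e^{6m},\qquad A_2=5e^m(1+A_1),\qquad A_3=3A_2,\qquad A_4=2e^mA_2,\\
A_5=2^mA_4+2(4e)^mA_3,\qquad A_6=A_0A_5+e^mA_3,\qquad A_7=2^m(A_6+2e^m).
\end{gather*}
For $0\leq s\leq s_*+1$, put
\[
M_s=2+(s_*+1-s)\,A_0(A_5+A_7)\,n^m.
\]

\begin{mainlemma}
Let $R=R(m,n,d)$ be large enough. For each $s=0,\dots,s_*+1$ there is an integer $k_s$, depending only on $s,m,n,d$, with the following property. Suppose there is a $(k_s,s)$-splitting at $(x_0,\delta_0,P_0)$, and let $0<r\leq\delta_0/4$. Then there is an $M_s$-solution $F$ on $Q(x_0,r)$ such that
\[
N_{y,r}(F-P_0)\leq A_6\quad\text{for all }y\in Q(x_0,r).
\]
\end{mainlemma}

\begin{proof}
We use downward induction on $s$. For $s=s_*+1$ there are no splittings, and we take $k_s=1$. Assume the result for $s+1$, and put
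\[
k''=2k_{s+1}(D\lambda^{-n}+1),\qquad k'=(D+1)k'',\qquad k_s=(D+1)k'.
\]
Here $1/\lambda$ is a large integer, chosen in Step 4 in terms of $k_{s+1},m,n,d$. The conditions that we place on $R$ will involve only $m,n,d$.

We may assume $\delta_0=1$. Let $\cP=W\oplus H$ be the given splitting, with projection $\Pi$, and let $q=\dim W$. If $s(H)>s$, the inductive hypothesis applies directly. So assume $s(H)=s$.

\medskip\noindent\underline{Step 1: Moving the splitting.}
For each $x\in Q(x_0,1)$ we construct a polynomial $P_x$ and a complement $W_x$ of $H$. They will satisfy
\begin{gather}
P_x\in P_0+H,\qquad\|\Pi_x\|_{x_0,1}\leq3,\label{s1a}\\
P_x+w\in\Gamma_{k'}(x)\quad\text{if $w\in W_x$, $\delta\leq1$ and $|w|_{x,\delta}\leq\sqrt R$,}\label{s1b}
\end{gather}
where $\Pi_x$ is the projection onto $W_x$ along $H$. For $x=x_0$, take $P_0$ and $W$.

For $x\neq x_0$, let $w_1,\dots,w_q$ be a basis of $W$ that is orthonormal for $|\cdot|_{x_0,1}$. Apply Lemma \ref{transport} at $x_0$, with $Y=\{x\}$, to the pair $(P_0,P_0)$ and the $q$ pairs $P_0\pm Rw_i$. Put $P'=J_xG$, so that $|P'-P_0|_{x_0,1}\leq2e^m$.

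The linear map $T:W\to\cP$ with $Tw_i=v_i^x/R$ differs from the inclusion by at most $2e^m\sqrt D/R$ in norm. For large $R$, the space $W_x=TW$ is therefore a complement of $H$, and $\Pi_x=T(\Pi T)^{-1}\Pi$ has norm at most $3$. Also,
\[
P'+w\in\Gamma_{k'}(x)\quad\text{for $w\in W_x$ with $|w|_{x_0,1}\leq R/(2D+2)$.}
\]
Put $P_x=P'-\Pi_x(P'-P_0)$. Then \eqref{s1a} holds. By \eqref{scale} and \eqref{move}, so does \eqref{s1b}, provided that $6e^m+e^m\sqrt R\leq R/(2D+2)$.

\medskip\noindent\underline{Step 2: Good pairs.}
Let $x\in Q(x_0,1)$ and $0<\delta\leq1$. We call $(x,\delta)$ \underline{good} if
\begin{itemize}
\item[(G1)] $\|\Pi_x\|_{x,t}\leq A_1$ for all $t\in[\delta,1]$, and
\item[(G2)] $|h|_{x,\delta}\leq A_2$ for all $h\in H$ with $P_x+h\in\Gamma_{k''}(x)$.
\end{itemize}
Otherwise we call it \underline{bad}. If $(x,\delta)$ is good, then so is $(x,t)$ for $\delta\leq t\leq1$. We claim that
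\begin{equation}\label{compat}
|P_y-P_x|_{x,\delta}\leq A_3\quad\text{if $(x,\delta)$ is good and $y\in Q(x,\delta)\cap Q(x_0,1)$.}
\end{equation}

Indeed, $P_y\in\Gamma_{k'}(y)$. So Lemma \ref{transport} and \eqref{move} give $u$ with $|u|_{x,\delta}\leq2e^m$ and $P_y+u\in\Gamma_{k''}(x)$. If $\sqrt R\geq2e^mA_1$, then (G1) and \eqref{s1b} give $P_x-\Pi_xu\in\Gamma_{k''}(x)$. The midpoint of these two polynomials is $P_x+h$, where
\[
h=\tfrac12(P_y-P_x+u-\Pi_xu)\in H.
\]
By (G2), $|P_y-P_x|_{x,\delta}\leq2A_2+2e^m(1+A_1)\leq A_3$.

\medskip\noindent\underline{Step 3: A bad pair gains weight throughout its cube.}
Let $(x,\delta)$ be bad. Let $w_1,\dots,w_q$ now be a basis of $W_x$ that is orthonormal for $|\cdot|_{x,\delta}$, and let $\omega=w_1\wedge\dots\wedge w_q$. (An empty wedge product equals $1$.) There are two cases.
\begin{description}
\item[Case 1.] (G1) fails. We put $h=0$.
\item[Case 2.] (G1) holds and (G2) fails. By convexity, we can choose $h\in H$ with $|h|_{x,\delta}=A_2$ and $P_x+h\in\Gamma_{k''}(x)$.
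\end{description}
We claim that there is $\kappa_0=\kappa_0(m,n,d)>0$, independent of $R$, such that for all $y\in Q(x,\delta)$,
\begin{equation}\label{gain}
\begin{aligned}
|\omega|^{\geq s+1}_{y,\delta}&\geq\kappa_0&&\text{in Case 1,}\\
|\omega\wedge h'|^{\geq s+1}_{y,\delta}&\geq\kappa_0&&\text{in Case 2, whenever $|h'-h|_{x,\delta}\leq4e^m$.}
\end{aligned}
\end{equation}

Choose a basis $(b_l)$ of $H$ and complete it by $a_1,\dots,a_q$ to a basis of $\cP$, so that the whole basis is homogeneous about $y$ and orthonormal for $|\cdot|_{y,1}$. Put
\[
a=a_1\wedge\dots\wedge a_q,\qquad\zeta=\Pi_xa_1\wedge\dots\wedge\Pi_xa_q.
\]
Then $a$ has weight $s$, and $\Pi_xa_i\in a_i+H$. The vector $\omega$ is a multiple of $\zeta$, and $|\omega|_{y,\delta}\geq e^{-mD}$ by \eqref{move}. So it is enough to prove \eqref{gain} with $\zeta/|\zeta|_{y,\delta}$ in place of $\omega$. By \eqref{s1a} and \eqref{move},
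\begin{equation}\label{top}
\|\Pi_x\|_{y,1}\leq3e^{4m}.
\end{equation}

In Case 1, \eqref{move} gives $\|\Pi_x\|_{y,t}>3m^2e^{4m}$ for some $t\in[\delta,1]$. Divide $\Pi_x$ into $m^2$ blocks according to degree about $y$. One block has norm greater than $3e^{4m}$ at scale $t$. If it maps degree $j$ to degree $j'$, its norm at scale $t$ is $t^{j'-j}$ times its norm at scale $1$. So $j'<j$ by \eqref{top}, and its norm at scale $\delta$ exceeds $1$.

Hence there are $a_i$ of degree $j$ and $b_l$ of degree $j'$ for which the coefficient $\tau$ of $b_l$ in $\Pi_xa_i$ satisfies $|\tau|\,\delta^{j'-j}\geq1/D$. Replacing $a_i$ by $b_l$ in $a$ gives a basis vector of weight $s+j-j'>s$, whose coefficient in $\zeta$ is $\tau$. Thus
\[
|\zeta|^{\geq s+1}_{y,\delta}\geq\delta^{-s}/D.
\]
On the other hand, the part of $\zeta$ of weight at most $s$ has $|\cdot|_{y,\delta}$-norm at most $\delta^{-s}|\zeta|_{y,1}\leq(3e^{4m})^D\delta^{-s}$. These two bounds prove \eqref{gain} in Case 1.

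In Case 2, $\|\Pi_x\|_{y,\delta}\leq e^{2m}A_1$, so $|\zeta|_{y,\delta}\leq(e^{2m}A_1)^D\delta^{-s}$. The polynomial
\[
h''=h'-\Pi_xh'=h+(1-\Pi_x)(h'-h)
\]
belongs to $H$, and $|h''|_{x,\delta}\geq A_2-4e^m(1+A_1)\geq e^m$. Hence $|h''|_{y,\delta}\geq1$. Now $\zeta\wedge h'=\zeta\wedge h''$ is the sum of $a\wedge h''$ and of basis vectors involving fewer than $q$ of the $a_i$. Every component of $a\wedge h''$ has weight at least $s+1$. Therefore $|\zeta\wedge h'|^{\geq s+1}_{y,\delta}\geq|a\wedge h''|_{y,\delta}\geq\delta^{-s}$, which proves \eqref{gain} in Case 2.

\medskip\noindent\underline{Step 4: Solving on the cube of a bad pair.}
Put $M'=M_{s+1}+A_0A_7n^m$. We show that for each bad pair $(x,\delta)$ there is an $M'$-solution $F$ on $Q(x,\delta)$ with
\begin{equation}\label{badsol}
N_{z,\delta}(F-P_x)\leq A_4\quad\text{for all }z\in Q(x,\delta).
\end{equation}
Note that $A_4$ is smaller than the constant $A_6$ supplied by the inductive hypothesis. This is what prevents the constants from multiplying.

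Divide $Q(x,\delta)$ into $\lambda^{-n}$ cubes of $\rho$-radius $\lambda\delta$, and let $Y$ be the set of their centers. Apply Lemma \ref{transport}, with $k=2k_{s+1}$, to the pair $(P_x+h,P_x)$ and the $q$ pairs $P_x\pm\sqrt R\,w_i$. All of these lie in $\Gamma_{k''}(x)$. We obtain $G$ with
\[
[G]\leq2,\qquad|J_xG-P_x|_{x,\delta}\leq A_2.
\]

For $y\in Y$, put $u_0=2v_0^y$ and $u_i=v_i^y/\sqrt R$ for $i\geq1$. Then $|u_0-h|_{x,\delta}\leq4e^m$ and $|u_i-w_i|_{x,\delta}\leq2e^m/\sqrt R$. Consider the list $u_1,\dots,u_q$ in Case 1, and the list $u_1,\dots,u_q,u_0$ in Case 2. If $R$ is large, then \eqref{gain} shows that its wedge product satisfies $|\cdot|^{\geq s+1}_{y,\delta}\geq\kappa_0/2$. The norms $|u_i|_{y,\delta}$ are bounded in terms of $m$, and $J_yG\pm u_i/(2D+2)\in\Gamma_{2k_{s+1}}(y)$.

Multiplying the list by a small constant, we therefore get a $(2k_{s+1},s+1,\kappa)$-frame at $(y,\delta,J_yG)$, with $\kappa=\kappa(m,n,d)>0$. By Lemma \ref{split}, there is a $(k_{s+1},s+1)$-splitting at $(y,\delta',J_yG)$ for some $\delta'\geq c\delta$. The constant $c$ does not depend on $\lambda$. We fix $\lambda$ so that
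\[
\lambda\leq c/8\qquad\text{and}\qquad\lambda A_0A_7\leq1.
\]

The inductive hypothesis, with radius $2\lambda\delta$, gives an $M_{s+1}$-solution $F^y$ on $Q(y,2\lambda\delta)$. For $z$ in this cube, it satisfies $N_{z,2\lambda\delta}(F^y-J_yG)\leq A_6$. By \eqref{move} and \eqref{scale},
\[
N_{z,\lambda\delta}(F^y-G)\leq2^m(A_6+2e^m)=A_7.
\]

Apply Lemma \ref{patch} with $\Omega=Q(x,\delta)$, $\sigma\equiv\lambda\delta$ and $\tilde P_z=J_zG$. For $F_z$, take any $F^y$ with $\rho(y,z)\leq\lambda\delta$. We obtain an $M'$-solution $F$ on $Q(x,\delta)$. On that cube,
\[
N_{z,\delta}(F-G)\leq\lambda\,N_{z,\lambda\delta}(F-G)\leq\lambda A_0A_7\leq1.
\]
Since $N_{z,\delta}(G-P_x)\leq2e^m+e^mA_2$ by \eqref{move}, this proves \eqref{badsol}.

\medskip\noindent\underline{Step 5: Patching.}
If $(x_0,r)$ is bad, Step 4 finishes the proof. So assume it is good, and let $\Omega=Q(x_0,r)$. Choose $\delta_{\min}\in(0,r]$ such that no cube $Q(z,\delta_{\min})$ contains two points of $E$. Define
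\[
\sigma(z)=\min\Big\{r,\ \tfrac12\inf\big\{\delta+\rho(x,z):\ (x,\delta)\text{ is good and }\delta\geq\delta_{\min}\big\}\Big\}.
\]
This function is $1$-Lipschitz, with values in $[\delta_{\min}/2,r]$. On $\Omega$ it equals half the infimum, because $(x_0,r)$ is good.

For each $z\in\Omega$ there is an $M'$-solution $F_z$ on $Q(z,\sigma(z))$ such that
\[
N_{y,\sigma(z)}(F_z-P_z)\leq A_4\quad\text{for all }y\in Q(z,\sigma(z)).
\]
Indeed, if $\sigma(z)\geq\delta_{\min}$, then $(z,\sigma(z))$ is bad by the definition of $\sigma$, and Step 4 applies. Otherwise $S=E\cap Q(z,\sigma(z))$ has at most one point. We then take an $S$-admissible $F_z$ with $[F_z]\leq2$ and $J_zF_z=P_z$, and use \eqref{move}.

Let $y,z\in\Omega$ with $\rho(y,z)\leq\sigma(y)/2$. There is a good pair $(x,\delta)$ with $\delta+\rho(x,y)\leq3\sigma(y)$. Since $4\sigma(y)\leq1$, the pair $(x,4\sigma(y))$ is also good, and its cube contains $y$ and $z$. By \eqref{compat}, \eqref{move} and \eqref{scale},
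\[
|P_z-P_y|_{y,\sigma(y)}\leq2(4e)^mA_3.
\]
Also, $\frac12\sigma(y)\leq\sigma(z)\leq2\sigma(y)$, and in particular $y\in Q(z,\sigma(z))$. Therefore
\[
N_{y,\sigma(y)}(F_z-P_y)\leq2^mA_4+2(4e)^mA_3=A_5.
\]

Since $M'+A_0A_5n^m=M_s$, Lemma \ref{patch} gives an $M_s$-solution $F$ on $\Omega$. For $y\in\Omega$, we use $\sigma(y)\leq r$ and apply \eqref{compat} to the good pair $(x_0,r)$. This gives
\[
N_{y,r}(F-P_0)\leq N_{y,\sigma(y)}(F-P_y)+|P_y-P_0|_{y,r}\leq A_0A_5+e^mA_3=A_6.
\]
The induction is complete.
\end{proof}

\section{$C^m$ and $C^{m-1,1}$ Interpolation with Constraints}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Take $k^\#=(D+1)k_0$, with $k_0$ from the Main Lemma. We first prove the statement in (A) for both choices of $X$.

Fix $z\in\R^n$. Apply Helly's theorem to the convex sets
\[
\{J_zF:\ F\text{ is $S$-admissible},\ \|F\|\leq1\},\qquad S\subset E,\quad\#(S)\leq k_0.
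\]
It gives $P_z\in\Gamma_{k_0}(z)$ with $|\partial^\beta P_z(z)|\leq1$ for all $\beta$. In particular, $|P_z|_{z,1}\leq\sqrt m$.

The decomposition with $W=0$ and $H=\cP$ is a $(k_0,0)$-splitting at $(z,4,P_z)$. So the Main Lemma gives an $M_0$-solution $F_z$ on $Q(z,1)$, with
\[
N_{y,1}(F_z)\leq L:=A_6+e^m\sqrt m\quad\text{for }y\in Q(z,1).
\]

Apply Lemma \ref{patch} with $\Omega=\R^n$, $\sigma\equiv1$ and $\tilde P_y=0$. We obtain $F\in X$ with $F(y)\in K(y)$ for all $y$. Its derivatives of order less than $m$ are bounded by $A_0Ln^m$, and $[F]\leq M_0+A_0Ln^m$. The constants $A_i$ and $L$ are controlled, so \eqref{sstar} yields
\[
\|F\|\leq M_0+A_0Ln^m\leq C^m\,d\,n^{2m-1}.
\]

We turn to (B). Given a finite set $E$, replace $K(x)$ by $\R^d$ for $x\notin E$, and use the result just proved with $X=C^{m-1,1}(\R^n,\R^d)$. We find $F$ with $\|F\|\leq C^\#$ and $F(x)\in K(x)$ on $E$. By Ascoli's theorem, the ball $\{\|F\|\leq C^\#\}$ of $C^{m-1,1}(\R^n,\R^d)$ is compact under locally uniform convergence. Its subsets $\{F:F(x)\in K(x)\}$ are closed, and any finitely many of them meet. Hence they all meet.
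\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{convex} with $d=1$, taking $K(x)=\{f(x)\}$ for $x\in E$ and $K(x)=[0,\infty)$ for $x\notin E$. In (B), use the function $F^{S\cap E}$ for a set $S\subset\R^n$.
\end{proof}

\section{A Lower Bound for the Constant}\label{sec-lower}

We prescribe many derivatives of order $m-1$ along a line, and make each of them oscillate at its own scale. On a set of $k$ points the scales can be handled separately. An interpolant of all the data has to follow them simultaneously.

Let $n\geq m\geq2$, $d=1$ and $p=m-1$. Let $\nu$ be the largest power of $2$ with $p\nu\leq n-1$, and let $B=\nu^p$. Then $\nu\geq n/(2m)$. Write points of $\R^n$ as $x=(t,y)$, where $t\in\R$ and $y=(y^1,\dots,y^p,y')$. Here each $y^b$ lies in $\R^\nu$, and $y'$ lists any remaining coordinates.

Since $\nu$ is a power of $2$, there are $\nu$ pairwise orthogonal vectors in $\{-1,1\}^\nu$. Enumerate the $p$-tuples of these vectors as $(u_j^1,\dots,u_j^p)$, for $j=1,\dots,B$. For $\epsilon\in\{0,1\}^p$, put
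\[
y_{j,\epsilon}=(\epsilon_1u_j^1,\dots,\epsilon_pu_j^p,0),\qquad q_j(y)=\prod_{b=1}^p(u_j^b\cdot y^b).
\]
Writing $\mathbf1=(1,\dots,1)$, we have
\begin{equation}\label{dual}
q_i(y_{j,\epsilon})=B\ \text{ if $i=j$ and $\epsilon=\mathbf1$},\qquad q_i(y_{j,\epsilon})=0\ \text{ otherwise.}
\end{equation}
Distances in this section are Euclidean.

\begin{lemma}\label{flat}
There is $\mu=\mu(k,m,n)\in(0,1)$ with the following property. For each $j$ and each nonempty $T\subset\R$ with $\#(T)\leq k$, there is $G\in C^\infty(\R^n)$ such that
\begin{itemize}
\item $[G]\leq2$ and $\|G\|\leq1/\mu$;
\item $G=0$ at distance at least $1/\mu$ from $T\times\{0\}$;
\item for each $t\in T$, $G=c_tq_j$ within distance $\mu$ of $(t,0)$, where $c_t$ is a constant that equals $\cos t$ if $t\in\pi\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
All partial derivatives of $G_0(t,y)=\cos t\prod_b\sin(u_j^b\cdot y^b)$ are bounded by $1$, and $J_{(t,0)}G_0=(\cos t)\,q_j$.

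Let $\Lambda=\Lambda(m,n)$ be large. By the pigeonhole principle, there is $r=(2\Lambda)^{-i}$, with $1\leq i\leq k^2$, such that no distance between points of $T$ lies in $(r,2\Lambda r]$. Then $|t-t'|\leq r$ is an equivalence relation on $T$, and each class has at most one point of $\pi\Z$. Choose a set $T'$ of representatives that contains $T\cap\pi\Z$.

Let $0\leq\psi\leq1$ be a fixed smooth function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The function
\[
\chi(x)=\psi\Big(\frac{\log(|x|/2r)}{\log(\Lambda/2)}\Big)
\]
equals $1$ for $|x|\leq2r$ and $0$ for $|x|\geq\Lambda r$. It satisfies $|\partial^\gamma\chi(x)|\leq C(m,n)|x|^{-|\gamma|}/\log\Lambda$ for $1\leq|\gamma|\leq m$. Set
\[
G_1=G_0-\sum_{\tau\in T'}\chi\big(\cdot-(\tau,0)\big)\,\big(G_0-J_{(\tau,0)}G_0\big).
\]
The summands have disjoint supports. By Taylor's theorem, $[G_1]\leq1+C(m,n)/\log\Lambda\leq3/2$ and $\|G_1\|\leq C(m,n)$. Also, $G_1$ has the third property of the lemma with $r$ in place of $\mu$.

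Finally, let $U=\bigcup_{t\in T}Q((t,0),2\ell)$ and $G=(1_U*\Phi_\ell)\,G_1$. By \eqref{Phi}, all three properties hold if $\ell=\ell(m,n)$ is large and $\mu$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose negative powers $\delta_1,\dots,\delta_B$ of $2$ with $\delta_{j+1}<\mu^2\delta_j$ and $\sum\delta_j\leq\mu$. Let $0<\eta<\mu\delta_B/\sqrt n$. Let $E$ consist of the points
\[
(t,\eta\,y_{j,\epsilon}),\qquad1\leq j\leq B,\quad\epsilon\in\{0,1\}^p,\quad t\in[0,\pi]\cap\pi\delta_j\Z.
\]
At such a point, put $f_0=1+\eta^pB\delta_j\cos(t/\delta_j)$ if $\epsilon=\mathbf1$, and $f_0=1$ otherwise. We show that $f=f_0/2$ has the required properties when $\eta$ is small.

Let $S\subset E$ with $1\leq\#(S)\leq k$, and let $T$ be the set of first coordinates of points of $S$. Let $G_j$ be given by Lemma \ref{flat} for the index $j$ and the set $T/\delta_j$. Put
\[
F^S_0(x)=1+\sum_{j=1}^B\delta_j^m\,G_j(x/\delta_j).
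\]
By \eqref{dual}, $F^S_0=f_0$ on $S$. The derivatives of order $m$ of the $j$th summand vanish unless the distance to $T\times\{0\}$ lies in $[\mu\delta_j,\delta_j/\mu]$. These intervals are disjoint, so $[F^S_0]\leq2$. The sum over $j$ and its derivatives of order less than $m$ are bounded by $\sum\delta_j/\mu\leq1$. Hence $F^S_0\geq0$ and $\|F^S_0\|\leq2$. In particular, $f_0\geq0$.

Now suppose that $F\in C^{m-1,1}(\R^n)$ equals $f_0$ on $E$, and that $\|F\|\leq\sqrt B/2$. Let $g(t)\in\R^B$ list the derivatives
\[
\frac{\partial^pF}{\partial y^1_{l_1}\cdots\partial y^p_{l_p}}(t,0),\qquad1\leq l_1,\dots,l_p\leq\nu.
\]
Each entry of $g$ is Lipschitz with constant $\sqrt B/2$. Let $U_j=u_j^1\otimes\dots\otimes u_j^p\in\{-1,1\}^B$.

The sum $\sum_\epsilon(-1)^{p-|\epsilon|}F(t,\eta y_{j,\epsilon})$ equals $\eta^p$ times an average of $\prod_b(u_j^b\cdot\nabla_{y^b})F$ over points within distance $\eta\sqrt n$ of $(t,0)$. Consequently,
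\[
U_j\cdot g(t)=B\delta_j\cos(t/\delta_j)+O(\eta)\qquad\text{for }t\in[0,\pi]\cap\pi\delta_j\Z,
\]
where the implied constant depends only on $m$ and $n$.

Let $r_j(t)=-\operatorname{sign}\sin(t/\delta_j)$. Adding the signed increments of $U_j\cdot g$ over the $1/\delta_j$ intervals of this grid, we get
\[
\int_0^\pi r_j\,U_j\cdot g'\,dt=2B+O(\eta/\delta_j).
\]
The $r_j$ are distinct Rademacher functions on $[0,\pi]$, up to sign, so they are orthogonal. By the Cauchy--Schwarz inequality, each of the $B$ entries of $\sum_jr_jU_j$ has $L^1$ norm at most $\pi\sqrt B$. Summing over $j$, we obtain
\[
2B^2+O(\eta/\delta_B)=\int_0^\pi\Big(\sum_jr_jU_j\Big)\cdot g'\,dt\leq B\cdot\pi\sqrt B\cdot\frac{\sqrt B}2=\frac\pi2B^2.
\]
This is impossible for small $\eta$. For such $\eta$, every interpolant of $f=f_0/2$ has norm greater than $\sqrt B/4\geq\frac14(n/2m)^{(m-1)/2}$.
\end{proof}

\begin{thebibliography}{99}

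\bibitem{BM07} E. Bierstone and P. D. Milman, $C^m$-norms on finite sets and $C^m$ extension criteria, \emph{Duke Math. J.} 137 (2007), 1--18.

\bibitem{BS94} Y. Brudnyi and P. Shvartsman, Generalizations of Whitney's extension theorem, \emph{Internat. Math. Res. Notices} (1994), 129--139.

\bibitem{CFI} J. Carruth, A. Frei-Pearson and A. Israel, The norm of linear extension operators for $C^{m-1,1}(\R^n)$, \emph{Adv. Math.} 410 (2022).

\bibitem{CFIK} J. Carruth, A. Frei-Pearson, A. Israel and B. Klartag, A coordinate-free proof of the finiteness principle for the Whitney extension problem, arXiv:1808.06658.

\bibitem{Ch17} A. Chang, The Whitney extension theorem in high dimensions, \emph{Rev. Mat. Iberoam.} 33 (2017), 623--632.

\bibitem{F05} C. Fefferman, A sharp form of Whitney's extension theorem, \emph{Ann. of Math.} 161 (2005), 509--577.

\bibitem{F05b} C. Fefferman, A generalized sharp Whitney theorem for jets, \emph{Rev. Mat. Iberoam.} 21 (2005), 577--688.

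\bibitem{FIL16} C. Fefferman, A. Israel and G. K. Luli, Finiteness principles for smooth selection, \emph{Geom. Funct. Anal.} 26 (2016), 422--477.

\bibitem{FIL17} C. Fefferman, A. Israel and G. K. Luli, Interpolation of data by smooth nonnegative functions, \emph{Rev. Mat. Iberoam.} 33 (2017), 305--324.

\bibitem{FJL} C. Fefferman, F. Jiang and G. K. Luli, $C^2$ interpolation with range restriction, arXiv:2107.08272.

\bibitem{FK09} C. Fefferman and B. Klartag, An example related to Whitney extension with almost minimal $C^m$ norm, \emph{Rev. Mat. Iberoam.} 25 (2009), 423--446.

\bibitem{JL20} F. Jiang and G. K. Luli, Nonnegative $C^2(\R^2)$ interpolation, arXiv:1901.09876.

\bibitem{JLO} F. Jiang, G. K. Luli and K. O'Neill, On the shape fields finiteness principle, arXiv:2010.09827.

\bibitem{S08} P. Shvartsman, The Whitney extension problem and Lipschitz selections of set-valued mappings in jet-spaces, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5529--5550.

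\bibitem{W34} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\end{thebibliography}

\end{document}
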